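\documentclass[11pt,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{tikz}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\lstar}{\lambda^{\star}}
\newcommand{\dstar}{d^{\star}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A spiral zero-free region for ferromagnetic 2-spin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of the theorem of Guo, Liu, and Lu that ferromagnetic 2-spin systems on bounded degree graphs
  admit a deterministic approximation scheme for all external fields below a threshold $\lstar$.
  We show that the partition function has no zeros in an explicit region bounded by two logarithmic spirals.
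  Asano contraction preserves this region, so only a single edge has to be examined, and that takes one derivative.
  The zero-free region is valid for all graphs, with no assumption on the minimum or the maximum degree.
\end{abstract}

\maketitle

\section{Introduction}

Two-state spin systems are among the simplest models of local interaction,
and the main techniques of approximate counting have all been tried on them.
For ferromagnetic systems, the central question is how strong the external field can be
before the partition function becomes hard to approximate.

We fix notation before discussing what is known.
Let $G=(V,E)$ be a finite graph on $n$ vertices and let $\beta,\gamma>0$.
For $\sigma:V\to\{0,1\}$, let $m_s(\sigma)$ count the edges whose two endpoints both have spin $s$.
Given external fields $\bm\lambda=(\lambda_v)_{v\in V}\in\CC^V$, the partition function is
\begin{align*}
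  Z(G;\bm\lambda):=\sum_{\sigma:V\to\{0,1\}}\beta^{m_0(\sigma)}\gamma^{m_1(\sigma)}\prod_{v:\,\sigma(v)=1}\lambda_v.
\end{align*}
We write $Z(G;\lambda)$ if every field equals $\lambda$.
The system is \emph{ferromagnetic} if $\beta\gamma>1$, and we name the spins so that $\beta\ge\gamma$.
For fixed $\beta,\gamma,\lambda>0$, a \emph{fully polynomial-time approximation scheme} (FPTAS)
is a deterministic algorithm that, given $G$ and $\eps\in(0,1)$,
computes $Z(G;\lambda)$ up to a factor $1\pm\eps$ in time polynomial in $n$ and $1/\eps$.

Markov chains give randomised algorithms for $\lambda\le\beta/\gamma$ \cite{JS93,GJP03,LLZ14}.
If $\gamma\le1$, correlation decay gives an FPTAS for
$\lambda<\lambda_c:=(\beta/\gamma)^{\sqrt{\beta\gamma}/(\sqrt{\beta\gamma}-1)}$.
This is due to Guo and Lu \cite{GL18}, who conjectured that the restriction on $\gamma$ is unnecessary.
Without that restriction, Guo, Liu, and Lu proved the following.

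\begin{theorem}[{\cite[Theorem 2]{GLL20}}]\label{thm:main}
  Let $\beta\ge\gamma>0$ and $\beta\gamma>1$. Put
  \begin{align*}
    \dstar:=\frac{\pi}{\arctan\sqrt{\beta\gamma-1}},\qquad \lstar:=\left(\frac{\beta}{\gamma}\right)^{\dstar/2}.
  \end{align*}
  For every $0<\lambda<\lstar$ and every $\Delta$, there is an FPTAS for $Z(G;\lambda)$ on graphs of maximum degree at most $\Delta$.
\end{theorem}

Li and Xie \cite{LX21} later obtained zero-free regions and algorithms from the tree recursion,
but for $\gamma>1$ their range of fields shrinks as $\Delta$ grows.
For $\beta>\gamma>1$ and $\lambda<\lstar$, Feng, Guo, and Yang \cite{FGY26} recently gave a faster algorithm
that needs no degree bound, but it is randomised.
We know of no earlier proof of Theorem~\ref{thm:main} besides the original one.

In this paper we give a simpler proof.
As in \cite{GLL20}, the method of Barvinok \cite{Bar16} and Patel and Regts \cite{PR17}
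reduces the task to finding a zero-free neighbourhood of $[0,\lambda]$,
and we find one by the contraction method of Asano \cite{Asa70} and Ruelle \cite{Rue71}.
The difference lies in the choice of region.

The proof in \cite{GLL20} treats a single edge by the Grace--Szeg\H{o}--Walsh theorem, which requires a circular region.
This is a disk, a half plane, or the complement of a disk, depending on the parameters.
Contracting a vertex of degree $d$ replaces the region by its $d$-fold product set, up to sign.
In each of the three cases one therefore solves an optimisation problem in $d$ complex variables,
and then minimises over $d$ for a carefully chosen circle.
Further arguments give uniformity in $d$ and remove the vertices of degree $1$.

We instead use a region that contraction leaves unchanged, and none of these steps is needed.
Throughout, $\arg z\in(-\pi,\pi]$ and $\arg 0:=0$.

\begin{theorem}\label{thm:zero-free}
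  Let $\beta$, $\gamma$ and $\lstar$ be as in Theorem~\ref{thm:main}, and let
  \begin{align*}
    \Omega:=\left\{z\in\CC \;:\; \abs{z}<(\lstar)^{1-\abs{\arg z}/\pi}\right\}.
  \end{align*}
  Then $Z(G;\bm\lambda)\ne0$ for every graph $G=(V,E)$ and every $\bm\lambda\in\Omega^V$.
\end{theorem}

The region is drawn in Figure~\ref{fig:region}.
It is open and contains $[0,\lstar)$, so for each $\lambda'<\lstar$ it contains a neighbourhood of $[0,\lambda']$ that does not depend on $G$.
Hence Theorem~\ref{thm:zero-free} implies the zero-free theorem \cite[Theorem 3]{GLL20} and its multivariate form,
and removes their hypothesis that all degrees are at least $2$.
For $\beta=\gamma$ the region is the unit disk, and we recover the Lee--Yang theorem \cite{LY52}.

\begin{figure}[htbp]
  \centering
  \begin{tikzpicture}[scale=0.85]
    \draw[thick,fill=blue!10] plot[domain=-180:180,samples=121,variable=\t]
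      ({exp(1.2164*(1-abs(\t)/180))*cos(\t)},{exp(1.2164*(1-abs(\t)/180))*sin(\t)}) -- cycle;
    \draw[->] (-2,0) -- (4.4,0);
    \draw[->] (0,-2.4) -- (0,2.4);
    \draw[dashed] (0,0) circle (1);
    \fill (120:1.5) circle (1.5pt) node[above left] {$\zeta$};
    \fill (240:1.5) circle (1.5pt) node[below left] {$\overline{\zeta}$};
    \fill (3.375,0) circle (1.5pt) node[below right] {$\lstar$};
    \fill (-1,0) circle (1.5pt) node[below left] {$-1$};
  \end{tikzpicture}
  \caption{The region $\Omega$ for $\beta=3$ and $\gamma=4/3$, where $\lstar=27/8$.
  The unit circle is dashed. The zeros $\zeta,\overline\zeta$ of a single edge lie on the boundary.}
  \label{fig:region}
\end{figure}

The proof of Theorem~\ref{thm:zero-free} occupies Sections~\ref{sec:contraction} and~\ref{sec:edge}.
Two of its ideas appear in earlier work.
Contracting all copies of a vertex at once by Vieta's formula is taken from \cite[Lemma 7]{GLL20}.
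Regions that are cones in logarithmic coordinates, and hence closed under products, were used by Li and Xie \cite{LX21},
who also check their invariance on the boundary.
They use sufficiently thin cones in the tree recursion, which for ferromagnetic systems requires $\gamma\le1$.
What we add is the use of such a cone in Asano contraction, with its angle fixed by the zeros of one edge,
and the inequality of Lemma~\ref{lem:edge} that makes this choice work.

\section{Barvinok's algorithm}\label{sec:algorithm}

The passage from zero-freeness to an algorithm is standard \cite{Bar16,PR17,LSS17}, and nothing in this section is new.
We include a proof so that the paper is self-contained.
Running times count arithmetic operations; for rational parameters, all numbers involved have polynomial bit length.

\begin{lemma}\label{lem:algorithm}
  Fix $\beta,\gamma,\lambda>0$, an integer $\Delta\ge2$, and an open set $\mathcal N\subseteq\CC$ containing $[0,\lambda]$.
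  Suppose that $Z(G;z)\neq0$ for all $z\in\mathcal N$ and all graphs $G$ of maximum degree at most $\Delta$.
  Then there is an FPTAS for $Z(G;\lambda)$ on these graphs.
\end{lemma}

\begin{proof}
  Let $P(z):=\beta^{-\abs{E}}Z(G;z)$, a polynomial of degree $n$ with $P(0)=1$.

  \emph{Truncation.}
  Fix a rational $a>\lambda$ with $[0,a]\subset\mathcal N$, and let $\psi(t):=a\bigl(1-(1-t)^{1/q}\bigr)$ for $\abs t<1$.
  The number $(1-t)^{1/q}$ has modulus less than $2^{1/q}$ and argument between $\pm\pi/(2q)$.
  So $\abs\psi\le3a$, and for a large enough fixed integer $q$ all values of $\psi$ lie in $\mathcal N$.
  Moreover $\psi(0)=0$ and $\psi(\tau)=\lambda$, where $\tau:=1-(1-\lambda/a)^q\in(0,1)$.

  It follows that $F(t):=\log P(\psi(t))=\sum_{j\ge1}F_jt^j$ is holomorphic in the unit disk.
  The zeros of $P$ avoid a fixed disk $\{\abs z<r\}\subseteq\mathcal N$, so $\Re F\le M:=n\log(1+3a/r)$.
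  Carath\'eodory's inequality says that a holomorphic function on the unit disk with $F(0)=0$ and $\Re F\le M$ has $\abs{F_j}\le2M$ for all $j$.
  Therefore
  \begin{align*}
    \Bigl|\log P(\lambda)-\sum_{j=1}^kF_j\tau^j\Bigr|\le\frac{2M\tau^{k+1}}{1-\tau}\le\frac{\eps}{3}
  \end{align*}
  for some $k=O(\log(2n/\eps))$, and it suffices to compute $F_1,\dots,F_k$.
  As $\psi(0)=0$, these are obtained from the Taylor series of $\log P$ up to order $k$ by substituting the series of $\psi$.

  \emph{The coefficients of $\log P$.}
  For $S\subseteq V$, let $e(S)$ and $e'(S)$ count the edges with both endpoints and with at least one endpoint in $S$, respectively.
  For $U,W\subseteq V$, define the formal power series
  \begin{align*}
    P_U:=\sum_{S\subseteq U}\gamma^{e(S)}\beta^{-e'(S)}\prod_{v\in S}z_v,
    \qquad
    L_W:=\sum_{U\subseteq W}(-1)^{\abs{W\setminus U}}\log P_U.
  \end{align*}
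  Setting all $z_v=z$ in $P_V$ gives $P$.
  Setting $z_v=0$ for $v\notin U$ in $\log P_V$ gives $\log P_U$.
  So, by inclusion--exclusion, $L_W$ consists of the terms of $\log P_V$ whose set of variables is exactly $\{z_v:v\in W\}$.
  In particular, only sets with $1\le\abs W\le k$ contribute up to order $k$.
  If $W$ splits into nonempty parts $W_1,W_2$ with no edge between them,
  then $\log P_W=\log P_{W_1}+\log P_{W_2}$ has no term involving all of $W$, and $L_W=0$.

  Every remaining $W$ is connected, and so is the vertex set of a walk of length less than $2k$.
  We list these sets by running through the at most $n\Delta^{2k}$ such walks.
  For each of them, with all $z_v=z$, the definition gives $L_W$ up to order $k$ in $4^k\operatorname{poly}(k)$ operations.
  The sum of these series is $\log P$ up to order $k$, and the total time is polynomial in $n/\eps$.
\end{proof}

\section{The contraction method}\label{sec:contraction}

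From now on $\beta\ge\gamma>0$ and $\beta\gamma>1$, so that $\beta>1$. Put
\begin{align*}
  \rho:=\sqrt{\beta/\gamma}\ge1,\qquad
  \theta:=\arctan\sqrt{\beta\gamma-1}\in(0,\pi/2),\qquad
  \kappa:=\frac{\log\rho}{\theta}\ge0.
\end{align*}
Then $e^{\kappa\theta}=\rho$, $e^{\kappa\pi}=\lstar$, and $\rho\cos\theta=1/\gamma$.
We measure complex numbers by the continuous function
\begin{align*}
  \nu(z):=\abs{z}e^{\kappa\abs{\arg z}},
  \qquad\text{so that}\qquad
  \Omega=\{z:\nu(z)<\lstar\}.
\end{align*}
Since $\abs{\arg(zw)}\le\abs{\arg z}+\abs{\arg w}$, we have $\nu(zw)\le\nu(z)\nu(w)$.
Together with $\nu(-1)=\lstar$, this gives
\begin{align}\label{eqn:product}
  1+y_1\cdots y_d\,z\ne0\qquad\text{whenever $\nu(y_1),\dots,\nu(y_d)\le1$ and $z\in\Omega$.}
\end{align}
For $z\ne0$ we also have $\abs{\arg z}+\abs{\arg(-1/z)}=\pi$, and hence
\begin{align}\label{eqn:inverse}
  \nu(z)\,\nu(-1/z)=\lstar.
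\end{align}
These two facts show that contraction preserves $\Omega$, whatever the degree.

\begin{lemma}\label{lem:contraction}
  Let $d\ge1$. If $c_0+c_1z+\dots+c_dz^d$ has no zero in $\Omega$, then neither does $c_0+c_dz$.
\end{lemma}

\begin{proof}
  As $0\in\Omega$, we have $c_0\ne0$, and we may assume $c_d\ne0$.
  Write the polynomial as $c_0\prod_{j=1}^d(1+y_jz)$.
  Its zeros $-1/y_j$ lie outside $\Omega$, so $\nu(y_j)\le1$ by \eqref{eqn:inverse}.
  By \eqref{eqn:product}, $c_0+c_dz=c_0(1+y_1\cdots y_d\,z)$ has no zero in $\Omega$.
\end{proof}

\section{Analysing a single edge}\label{sec:edge}

\subsection{The edge inequality}

An edge with fields $x$ and $z$ has partition function
\begin{align}\label{eqn:edge}
  \beta+x+z+\gamma xz=(\beta+x)\bigl(1+h(x)z\bigr),
  \qquad\text{where}\quad h(x):=\frac{1+\gamma x}{\beta+x}.
\end{align}
The point $\zeta:=\rho e^{i(\pi-\theta)}$ satisfies $\zeta+\overline\zeta=-2/\gamma$ and $\zeta\overline\zeta=\beta/\gamma$.
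So $\beta+2\zeta+\gamma\zeta^2=0$, and therefore
\begin{align}\label{eqn:zeta}
  h(\zeta)=-1/\zeta=\rho^{-1}e^{i\theta},\qquad \nu(h(\zeta))=1.
\end{align}
The next lemma says that $\zeta$ is the worst case.
Note that the pole of $h$ is excluded, as $\nu(-\beta)=\beta\lstar>\lstar$.

\begin{lemma}\label{lem:edge}
  If $\nu(x)\le\lstar$, then $\nu(h(x))\le1$.
\end{lemma}

\begin{proof}
  The function $\nu$ increases strictly along every ray from $0$, so it has no local maximum.
  As $h$ is an open map, the maximum of $\nu\circ h$ on the compact set $\{\nu\le\lstar\}$ is attained where $\nu(x)=\lstar$.
  By symmetry under conjugation, it is enough to consider the spiral
  \begin{align*}
    x=x(t):=e^{\kappa(\pi-t)+it},\qquad 0\le t\le\pi,
  \end{align*}
  which passes through $\zeta$ at $t=\pi-\theta$.

  Let $0<t<\pi$. Then $\Im h(x)=(\beta\gamma-1)\Im x/\abs{\beta+x}^2>0$,
  so $\log\nu(h(x))=\Re\bigl[(1-i\kappa)\log h(x)\bigr]$ with the principal logarithm.
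  We have
  \begin{align*}
    \frac{dx}{dt}=i(1+i\kappa)x,
    \qquad
    \frac{xh'(x)}{h(x)}=\frac{\beta\gamma-1}{D},
    \qquad\text{where}\quad D:=1+\beta\gamma+\gamma x+\frac{\beta}{x}.
  \end{align*}
  Hence
  \begin{align*}
    \frac{d}{dt}\log\nu(h(x))
    =(1+\kappa^2)(\beta\gamma-1)\Re\frac{i}{D}
    =\frac{(1+\kappa^2)(\beta\gamma-1)}{\abs{D}^2}\left(\gamma\abs x-\frac{\beta}{\abs x}\right)\sin t.
  \end{align*}
  This has the sign of $\abs x-\rho$.
  Since $\abs x=\rho e^{\kappa(\pi-\theta-t)}$, it is nonnegative for $t\le\pi-\theta$ and nonpositive for $t\ge\pi-\theta$.
  So the continuous function $\nu(h(x(t)))$ attains its maximum over $[0,\pi]$ at $t=\pi-\theta$,
  where its value is $1$ by \eqref{eqn:zeta}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} and Theorem~\ref{thm:zero-free}}

\begin{proof}[Proof of Theorem~\ref{thm:zero-free}]
  We use induction on the number of vertices of degree at least $2$.
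  If there is none, then $Z(G;\bm\lambda)$ is a product over isolated vertices and isolated edges.
  A vertex $v$ contributes $1+\lambda_v$, which is nonzero as $-1\notin\Omega$.
  By \eqref{eqn:edge}, an edge $uv$ contributes $(\beta+\lambda_u)(1+h(\lambda_u)\lambda_v)$.
  The first factor is nonzero as $-\beta\notin\Omega$, and the second by Lemma~\ref{lem:edge} and \eqref{eqn:product}.

  Otherwise, let $v$ have degree $d\ge2$.
  Form $G'$ by splitting $v$ into $d$ vertices of degree $1$, one for each edge at $v$.
  Give all $d$ copies the field $z$, and keep the other fields as they are.
  The partition function of $G'$ is then a polynomial $c_0+c_1z+\dots+c_dz^d$,
  which has no zero in $\Omega$ by the induction hypothesis.
  The coefficient $c_0$ comes from the configurations in which all copies have spin $0$,
  and $c_d$ from those in which all copies have spin $1$.
  These correspond to the configurations of $G$ with $\sigma(v)=0$ and $\sigma(v)=1$, with the same edge weights.
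  Thus $Z(G;\bm\lambda)=c_0+c_d\lambda_v$, which is nonzero by Lemma~\ref{lem:contraction}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  We may assume $\Delta\ge2$. The open set $\Omega$ contains $[0,\lambda]$.
  By Theorem~\ref{thm:zero-free}, Lemma~\ref{lem:algorithm} applies with $\mathcal N=\Omega$.
\end{proof}

\section{Concluding remarks}

Guo, Liu, and Lu observe that their method stops at $\lstar$ because contraction takes powers of the zeros of a single edge.
Our region is built from this obstruction.
Its boundary consists of the points $-(-\zeta)^s$ for real $0\le s\le\dstar$ and their conjugates,
and it reaches the positive axis at $s=\dstar$.
If $\kappa$ were any larger, the region $\{\nu<e^{\kappa\pi}\}$ would contain $\zeta$, and Theorem~\ref{thm:zero-free} would fail for one edge.
So $\Omega$ is the largest zero-free region of this shape,
and the conjecture of \cite{GL18} for $\gamma>1$ and $\lambda\ge\lstar$ needs a different idea.

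\end{document}
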